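\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ti}{\tilde}
\newcommand{\ep}{\epsilon}
\newcommand{\bs}{\mathbf s}
\newcommand{\by}{\mathbf y}
\newcommand{\VV}{\mathcal V}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[The spectrum of the relativistic Toda chain]{Modular duality and the discreteness of the spectrum of the relativistic Toda chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the two Baxter equations of the periodic relativistic Toda chain. They are second order difference equations related by modular duality, and the spectrum of the chain is the set of accessory parameters for which they share an entire solution of moderate growth.

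Our main theorem is that this spectrum is discrete, for every number of particles and every non-real ratio of the two shifts. No condition is imposed on the coupling constant, and no reality condition on the eigenvalues. This is a difference analogue of the discreteness of opers with real monodromy. We also show that the Bethe roots stay in a fixed strip and that the spectrum is infinite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In 1992, Pasquier and Gaudin, building on work of Gutzwiller, described the spectrum of the quantum periodic Toda chain by the entire solutions of one difference equation, its \emph{Baxter equation} (\cite{Gu,PG}). Ten years later, Kharchev, Lebedev and Semenov-Tian-Shansky found that the relativistic chain leads to two Baxter equations, exchanged by modular duality, which have to be solved by the same function (\cite{KLS}). The ratio $\tau$ of their shifts plays the role of the Planck constant. For non-real $\tau$ the Hamiltonians are not self-adjoint, and we take this pair of equations as the definition of the spectrum. In this paper, we show that the spectrum is discrete for all such $\tau$.

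Let $N\ge2$ and $0<p<2N$ be integers, set $p'=2N-p$, and let $\Im\tau>0$. Fix non-zero complex numbers $\gamma,\ti\gamma,t_0,t_N,\ti t_0,\ti t_N$. We refer to all of these as the \textsf{fixed data}. Consider the polynomials
\[
t(u)=t_0+t_1u+\dots+t_Nu^N,\qquad \ti t(v)=\ti t_0+\ti t_1v+\dots+\ti t_Nv^N .
\]
Their middle coefficients are free, so that $(t,\ti t)$ ranges over $\C^{2N-2}$. The \textsf{Baxter equations} are
\begin{align}
\psi(x+\tau)+\gamma\,\psi(x-\tau)&=T(x)\psi(x), & T(x)&=e^{-\pi ipx}\,t(e^{2\pi ix}),\label{A}\\
\psi(x+1)+\ti\gamma\,\psi(x-1)&=\ti T(x)\psi(x), & \ti T(x)&=e^{-\pi ipx/\tau}\,\ti t(e^{2\pi ix/\tau}).\label{B}
\end{align}
The $N$-particle relativistic Toda chain is the case $p=N$, and the middle coefficients are then the eigenvalues of its Hamiltonians. The other values of $p$ give the quantized mirror curves of $\mathrm{SU}(N)$ gauge theory at non-zero Chern--Simons level.

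Set $\omega=\tau-|\tau|$. Then $x^2/\tau$ is real on the line $\R\omega$, which is the real axis in the usual normalization of the model. An entire solution $\psi\not\equiv0$ of both \eqref{A} and \eqref{B} is \textsf{admissible} if, on every strip of finite width parallel to $\R\omega$, there is $C>0$ with $|\psi(x)|\le Ce^{C|x|}$. In particular, solutions which decay in these strips are admissible. The \textsf{spectrum} is
\[
\Sigma=\{(t,\ti t)\in\C^{2N-2}\mid \text{\eqref{A} and \eqref{B} have an admissible solution}\}.
\]

Quantization conditions for this problem were studied by Sergeev \cite{Se}, by Kashaev and Sergeev \cite{KS} for two particles and $|\tau|=1$, and by Babelon, Kozlowski and Pasquier \cite{BKP} for general $N$; see also \cite{HM}. These are transcendental systems with as many equations as unknowns. Such a count does not exclude curves of solutions, and discreteness is usually taken for granted rather than stated as a conjecture. For two particles and a real Planck constant, the Hamiltonian has discrete spectrum by Laptev, Schimmer and Takhtajan \cite{LST}. For non-real $\tau$ and $N\ge3$, we know of no earlier proof of discreteness. Our main theorem gives it in full generality.

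\begin{thm}\label{main}
For all fixed data, $\Sigma$ is a closed discrete subset of $\C^{2N-2}$. (Theorem \ref{discrete}.)
\end{thm}

When $|\tau|=1$ (strong coupling), a reflection of the $x$-plane exchanges the two equations, and one is interested in the points of $\Sigma$ at which they are complex conjugates of each other. These points are the difference analogues of opers with real monodromy, whose discreteness is a basic question in the analytic Langlands correspondence (\cite{EFK}). For differential equations, it was proved by Faltings \cite{Fa} in rank two, and recently by Dimakis and Wentworth \cite{DW} for $\mathrm{SL}_n$; see also \cite{Ta}. Theorem \ref{main} gives it for the difference equations above.

The set $\Sigma$ is analytic, so a component of positive dimension would be unbounded. We rule this out by asymptotic analysis, a strategy which Baba \cite{Ba} used for holonomy varieties of $\C\mathrm P^1$-structures. The asymptotic information we need is that the roots of $t$ and $\ti t$ are governed by one set of $N$ points, the Bethe roots, which stay near the line $\R\omega$.

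\begin{thm}\label{strip}
For every $\theta>0$, there are $C>0$ and a compact set $K\subset\C^{2N-2}$ with the following property. For every $(t,\ti t)\in\Sigma\setminus K$, the roots of $t$ and of $\ti t$ can be written as $e^{2\pi ia_k}$ and $e^{2\pi ib_k/\tau}$, $1\le k\le N$, so that
\[
|a_k-b_k|<\theta\qquad\text{and}\qquad \operatorname{dist}(a_k,\R\omega)\le C .
\]
(Theorem \ref{stripbody}.)
\end{thm}

The roots are allowed to collide, and to be congruent modulo the lattice $\Z+\tau\Z$. The usual form of the Bethe equations breaks down in these cases, but they cannot be left out of a proof of discreteness.

Next we turn to existence. The fixed data are \textsf{modular dual} if, for some $z,z_0,z_N\in\C$,
\begin{equation}\label{dual}
\begin{aligned}
\gamma&=(-1)^pe^{\tau z},& t_0&=i^{p}e^{\tau z_0},& t_N&=i^{-p'}e^{\tau z_N},\\
\ti\gamma&=(-1)^pe^{z},& \ti t_0&=i^{p}e^{z_0},& \ti t_N&=i^{-p'}e^{z_N}.
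\end{aligned}
\end{equation}
For $p=N$, the parameters $z,z_0,z_N$ encode the twist, the coupling constant and the total momentum of the chain.

\begin{thm}\label{infinite}
If the fixed data are modular dual, then $\Sigma$ is infinite. More precisely, there is $c>0$ such that, for all large $R$, at least $cR^{2N-2}$ points of $\Sigma$ satisfy $\max_j\log|t_j|\le R$. (Theorem \ref{count}.)
\end{thm}

We do not prove a matching upper bound, and our method does not apply to real $\tau$. It also uses that the equations have order two, which leaves the following.

\begin{question}
Does Theorem \ref{main} hold for the modular dual pair of difference operators attached to an arbitrary Newton polygon?
\end{question}

\subsection{Outline of this paper}
In \S\ref{sPrelim}, we construct the recessive solutions of each equation. In \S\ref{sAdm}, we show that $\Sigma$ is analytic, and we split an admissible solution into two explicit meromorphic ones. In \S\ref{sApprox}, we approximate the recessive solutions by infinite products. In \S\ref{sCompare}, we prove Theorem \ref{strip} by counting poles and by a convexity argument. Theorem \ref{main} is proved in \S\ref{sDiscrete}, and Theorem \ref{infinite} in \S\ref{sInfinite}.

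\section{Preliminaries}\label{sPrelim}

\subsection{Coordinates}
Let $\Lambda=\Z+\tau\Z$, $\ep=(-1)^p$ and $\kappa=p-N$, so that $|\kappa|\le N-1$. We write
\[
x=s\tau-y,\qquad s=s(x)\in\R,\quad y=y(x)\in\R .
\]
The line $\R\omega$ is given by $y=|\tau|s$. Set
\[
u=e^{2\pi ix},\quad v=e^{2\pi ix/\tau},\quad q=e^{2\pi i\tau},\quad \ti q=e^{-2\pi i/\tau},\quad g=e^{\pi ix^2/(2\tau)} .
\]
Half-integer powers of $u,v,q$ are defined by halving these exponents. With $\alpha=2\pi\Im\tau$ and $\beta=\alpha/|\tau|^2$, we have
\[
|u|=e^{-\alpha s},\qquad |v|=e^{-\beta y},\qquad \log|g|=\tfrac14(\beta y^2-\alpha s^2),
\]
\[
g(x+\tau)=e^{\pi i\tau/2}u^{1/2}g(x),\qquad g(x+1)=e^{\pi i/(2\tau)}v^{1/2}g(x).
\]

Write the roots of $t$ as $u_k=e^{2\pi ia_k}$ and those of $\ti t$ as $v_k=e^{2\pi ib_k/\tau}$. Thus $a_k$ is defined modulo $\Z$, and $b_k$ modulo $\tau\Z$. The numbers $s_k=s(a_k)$ and $y_k=y(b_k)$ are well defined, and the sums $\sum s_k$ and $\sum y_k$ depend only on the fixed data. Set
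\[
R=\max_k|s_k|,\qquad \ti R=\max_k|y_k| .
\]
Then $t$ stays bounded if and only if $R$ does, and likewise for $\ti t$ and $\ti R$.

In the variable $x/\tau$, equation \eqref{B} divided by $\ti\gamma$ has the form \eqref{A}. Under this substitution, $\tau,u,q,s,\alpha,g$ become $-1/\tau,v,\ti q,y,\beta,1/g$. Hence each statement on \eqref{A} has a counterpart for \eqref{B}, which we mark by a tilde.

Unless stated otherwise, constants depend only on the fixed data and on the parameter $\eta$ introduced in \S\ref{sApprox}.

\subsection{Recessive solutions}
Fix $\lambda_\pm,\ti\lambda_\pm\in\C$ such that
\begin{equation}\label{lambda}
\begin{aligned}
t_0&=\gamma e^{\pi ip\tau/2-\tau\lambda_+},& t_N&=e^{\pi ip'\tau/2+\tau\lambda_-},\\
\ti t_0&=e^{-\pi ip/(2\tau)+\ti\lambda_+},& \ti t_N&=\ti\gamma e^{-\pi ip'/(2\tau)-\ti\lambda_-},
\end{aligned}
\end{equation}
and set
\[
E_+=g^{p}e^{\lambda_+x},\quad E_-=g^{p'}e^{\lambda_-x},\quad \ti E_+=g^{-p}e^{\ti\lambda_+x},\quad \ti E_-=g^{-p'}e^{\ti\lambda_-x}.
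\]
Then
\begin{equation}\label{E}
\gamma E_+(x-\tau)=t_0u^{-p/2}E_+(x),\qquad E_-(x+\tau)=t_Nu^{p'/2}E_-(x).
\end{equation}

\begin{lemma}
Equation \eqref{A} has solutions $\varphi_+=E_+F_+(u)$ and $\varphi_-=E_-F_-(1/u)$, where $F_\pm$ are entire, depend holomorphically on $t$, and satisfy $F_\pm(0)=1$.
\end{lemma}

\begin{proof}
By \eqref{E}, the conditions on $F_\pm$ are
\begin{align*}
F_+(w/q)&=t_0^{-1}t(w)F_+(w)-\gamma q^{p/2}t_0^{-2}w^pF_+(qw),\\
F_-(w/q)&=t_N^{-1}w^Nt(1/w)F_-(w)-\gamma q^{p'/2}t_N^{-2}w^{p'}F_-(qw).
\end{align*}
Each equation expresses $(q^{-n}-1)f_n$, where $f_n$ is the $n$-th Taylor coefficient, as a combination of $f_{n-1},\dots,f_{n-2N}$ with bounded coefficients. So $f_0=1$ determines the series. Since $|q|<1$, it converges on $\C$, locally uniformly in $t$.
\end{proof}

Similarly, \eqref{B} has solutions $\ti\varphi_+=\ti E_+\ti F_+(v)$ and $\ti\varphi_-=\ti E_-\ti F_-(1/v)$. Define the Casoratians
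\begin{align*}
W(x)&=\varphi_+(x)\varphi_-(x+\tau)-\varphi_+(x+\tau)\varphi_-(x),\\
\ti W(x)&=\ti\varphi_+(x)\ti\varphi_-(x-1)-\ti\varphi_+(x-1)\ti\varphi_-(x).
\end{align*}
From \eqref{A} and the multipliers of $E_\pm$, we obtain
\begin{equation}\label{W}
W(x+\tau)=\gamma W(x),\qquad W(x+1)=\ep\,v^Ne^{\pi iN/\tau+\lambda_++\lambda_-}W(x).
\end{equation}
By the argument principle, $W$ has exactly $N$ zeros modulo $\Lambda$, unless $W\equiv0$.

\subsection{Complex geometry}
We recall three standard facts.

First, suppose that an entire function $h\not\equiv0$ is multiplied by constants under $x\mapsto x+1$ and $x\mapsto x+\tau$. Then $h=Ce^{\mu x}$, since the elliptic function $h'/h$ cannot have only positive residues. The two multipliers determine $\mu$.

Second, let $f$ be meromorphic near the closure of a bounded open set $U\subset\C$. We write $\ord_Uf$ for the number of its zeros minus the number of its poles in $U$. By Rouch\'e's theorem, $\ord_U(f+h)=\ord_Uf$ if $|h|<|f|<\infty$ on $\partial U$.

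Third, let $Z$ be a closed analytic subset of $\C^n$ of pure positive dimension. Then $Z$ is unbounded. Moreover, if $K\subset Z$ is compact and $f$ is holomorphic on a neighborhood of $K$ in $Z$, then $|f|$ attains its maximum over $K$ on the boundary of $K$ in $Z$ (see \cite{Ch}).

\section{Admissible solutions}\label{sAdm}

In this section, we turn admissibility into a linear condition on each coset of $\Lambda$.

\subsection{Solutions on a coset}
For $x\in\C$, let $S_x$ be the two-dimensional space of sequences $(h(x+m\tau))_{m\in\Z}$ satisfying \eqref{A}. Let $\ti S_x$ be the space of sequences $(h(x-n))_{n\in\Z}$ satisfying \eqref{B}. Since $F_\pm(0)=\ti F_\pm(0)=1$, the solutions $\varphi_\pm$ and $\ti\varphi_\pm$ restrict to non-zero sequences. They span lines $L^\pm\subset S_x$ and $\ti L^\pm\subset\ti S_x$, and $L^+=L^-$ exactly when $W(x)=0$.

Let $\VV_x$ be the space of functions on $x+\Lambda$ satisfying both equations. As $T(x+1)=\ep T(x)$ and $\ti T(x+\tau)=\ep\ti T(x)$, the map
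\[
f\longmapsto\big(\ep^{mn}f(x+m\tau-n)\big)_{m,n\in\Z}
\]
identifies $\VV_x$ with $S_x\otimes\ti S_x$. The subspace $L^\pm\otimes\ti S_x$ consists of the functions which are multiples of $\varphi_\pm$ on each coset of $\tau\Z$. So it does not depend on the base point of $x+\Lambda$, and the same is true of $S_x\otimes\ti L^\pm$. The spaces $\VV_x$ form a holomorphic vector bundle $\VV$ of rank four on $\C/\Lambda$, which varies holomorphically with $(t,\ti t)$. Its sections are the common entire solutions of \eqref{A} and \eqref{B}.

\begin{lemma}\label{criterion}
A common entire solution $\psi\not\equiv0$ is admissible if and only if, for every $x$, its restriction to $x+\Lambda$ lies in both
\[
L^+\otimes\ti S_x+S_x\otimes\ti L^+\qquad\text{and}\qquad L^-\otimes\ti S_x+S_x\otimes\ti L^- .
\]
\end{lemma}

\begin{proof}
Let $x$ range over a period parallelogram, and let $m,n\ge0$. We have $T(x+m\tau)=O(e^{\alpha pm/2})$. Hence a sequence in $S_x$ with bounded initial values is $O(e^{\alpha pm^2/4+Cm})$. By the formula for $\varphi_+$, it is $O(e^{-\alpha pm^2/4+Cm})$ if it lies in $L^+$. The same holds for $\ti S_x$ and $\ti L^+$, with $\beta$ and $n$ in place of $\alpha$ and $m$.

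The end $s\to+\infty$ of a strip parallel to $\R\omega$ is covered by the points $x+m\tau-n$ with $n-|\tau|m$ bounded. For these, $\beta n^2=\alpha m^2+O(m)$. Therefore, if $\psi$ lies in the first subspace for every $x$, the quadratic exponents cancel, and $\psi$ grows at most exponentially at this end.

Conversely, suppose that $\psi$ is admissible. The linear form
\[
\ell_+(h)=\gamma^{-m}\big(h_m\varphi_+(x+(m+1)\tau)-h_{m+1}\varphi_+(x+m\tau)\big)
\]
on $S_x$ is independent of $m$, and its kernel is $L^+$. Define $\ti\ell_+$ on $\ti S_x$ in the same way. The kernel of $\ell_+\otimes\ti\ell_+$ is the first subspace. Evaluating at $n=\lfloor|\tau|m\rfloor$, we get
\[
(\ell_+\otimes\ti\ell_+)(\psi)=O(e^{-\alpha pm^2/2+Cm})
\]
for all $m\ge 0$, so this number is zero.

The end $s\to-\infty$ corresponds to the second subspace in the same way, with $p'$ in place of $p$ and with forms $\ell_-,\ti\ell_-$.
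\end{proof}

\begin{proposition}\label{analytic}
$\Sigma$ is a closed analytic subset of $\C^{2N-2}$.
\end{proposition}

\begin{proof}
Fix a point of $\C^{2N-2}$. Choose an effective divisor $D$ on $\C/\Lambda$ such that $H^1(\VV(D))=0$ at this point. By Grauert's semicontinuity and base change theorems (\cite{GR}), the spaces $H^0(\VV(D))$ form a holomorphic vector bundle on a neighborhood of the point.

By Lemma \ref{criterion}, a non-zero element is an admissible solution if and only if its polar part along $D$ vanishes and it is killed by $\ell_\pm\otimes\ti\ell_\pm$ at all $x$ outside $D$. These are linear conditions which depend holomorphically on $(t,\ti t)$. They have a non-zero solution exactly where a family of holomorphic minors vanishes.
\end{proof}

\subsection{Splitting an admissible solution}
Solutions of the following form are used in \cite{PG,KLS,Se,KS,BKP}. We need to know that every admissible solution has this form.

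\begin{proposition}\label{split}
Let $\psi$ be admissible, and suppose that $W\not\equiv0$. Then $\psi=C_+\Phi_++C_-\Phi_-$ with $C_\pm\ne0$, where
\begin{equation}\label{Phi}
\Phi_+=g^{p'}e^{\mu_+x}\,\frac{\varphi_+\ti\varphi_-}{W},\qquad \Phi_-=g^{p}e^{\mu_-x}\,\frac{\varphi_-\ti\varphi_+}{W},
\end{equation}
and the constants $\mu_\pm$ are determined by
\begin{equation}\label{mu}
e^{\mu_\pm}=\ep e^{\lambda_\mp},\qquad e^{\tau\mu_\pm}=\gamma e^{-\tau\ti\lambda_\mp}.
\end{equation}
If also $\ti W\not\equiv0$, then $W$ and $\ti W$ have the same zeros, with multiplicities.
\end{proposition}

\begin{proof}
If $W(x)\ne0$, then $S_x=L^+\oplus L^-$. By Lemma \ref{criterion}, the two components of $\psi$ lie in $L^+\otimes\ti L^-$ and in $L^-\otimes\ti L^+$. So, in $\VV_x$,
\begin{equation}\label{tensor}
\psi=\frac{n_+(x)\,\varphi_+\otimes\ti\varphi_-+n_-(x)\,\varphi_-\otimes\ti\varphi_+}{W(x)} .
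\end{equation}
The functions $n_\pm$ are entire, by Cramer's rule and since the two tensors never vanish.

The decomposition does not depend on the base point of the coset. Hence $n_\pm\ti\varphi_\mp/W$ has period $\tau$, and $n_\pm\varphi_\pm/W$ has period $1$. By \eqref{W}, this says that $n_+/g^{p'}$ and $n_-/g^{p}$ have the constant multipliers on the right-hand sides of \eqref{mu}. Thus
\[
n_+=C_+g^{p'}e^{\mu_+x},\qquad n_-=C_-g^pe^{\mu_-x}.
\]
If exactly one of $C_\pm$ were zero, then \eqref{tensor} would have a pole at each zero of $W$. So both are non-zero.

If $\ti W\not\equiv0$, we can exchange the roles of the two equations. The component $C_+\Phi_+$ then equals $\ti n\,\varphi_+\ti\varphi_-/\ti W$, where $\ti n$ is entire without zeros. Hence $W/\ti W$ has neither zeros nor poles.
\end{proof}

By \eqref{Phi}, there is a constant $\mu$, depending only on the fixed data, such that
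\begin{equation}\label{rho}
\rho:=\frac{\Phi_+}{\Phi_-}=g^{2\kappa}e^{\mu x}\,\frac{F_+(u)}{F_-(1/u)}\cdot\frac{\ti F_-(1/v)}{\ti F_+(v)} .
\end{equation}

\section{Approximations of recessive solutions}\label{sApprox}

\subsection{Infinite products}
Set
\[
\Pi_+(x)=\prod_{k=1}^N\prod_{j\ge1}\Big(1-\frac{q^ju}{u_k}\Big),\qquad \Pi_-(x)=\prod_{k=1}^N\prod_{j\ge1}\Big(1-\frac{q^ju_k}{u}\Big),
\]
and $W_0=E_+E_-T\,\Pi_+\Pi_-$. The zeros of $W_0$ are the points of the cosets $a_k+\Lambda$, counted with multiplicity. For $\bs=(s_1,\dots,s_N)$, define
\[
G_{\bs}(s)=\frac12\sum_{k}(s-s_k)|s-s_k|+\frac\kappa2s^2,\qquad\text{so that}\qquad G_{\bs}'(s)=\sum_k|s-s_k|+\kappa s .
\]

\begin{lemma}\label{slope}
$G_{\bs}'(s)\ge(R+|s|)/(3N)-C$.
\end{lemma}

\begin{proof}
Let $\Delta=\sum_k|s-s_k|$. Since $\sum s_k$ is fixed, $\Delta\ge N|s|-C$. As $|\kappa|\le N-1$, this gives $G'_{\bs}(s)\ge\Delta/N-C$. Combining $\Delta\ge|s|-C$ with $\Delta\ge R-|s|$, we get $3\Delta\ge R+|s|-2C$.
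\end{proof}

\begin{proposition}\label{approx}
Fix $\eta>0$, and let $R$ be sufficiently large. If $x$ is at distance at least $\eta$ from all the cosets $a_k+\Lambda$, then
\begin{enumerate}
\item $F_+(u)/\Pi_+$, $F_-(1/u)/\Pi_-$ and $W/W_0$ are $1+O(e^{-R/C})$;
\item $\log|F_+(u)/F_-(1/u)|=-\frac\alpha2\sum_k(s-s_k)|s-s_k|+O(R+|s|)$.
\end{enumerate}
In particular, $W\not\equiv0$.
\end{proposition}

\begin{proof}
The hypothesis on $x$ is invariant under $\Lambda$. It implies that $|1-u/u_k|$ is comparable to $\max(1,|u/u_k|)$. Therefore
\[
\log|T(x)|=\frac{\alpha p}{2}s+\alpha\sum_k\max(s_k-s,0)+O(1)=\frac\alpha2G'_{\bs}(s)+O(1).
\]
Set $e(x)=\gamma/(T(x)T(x+\tau))$. By Lemma \ref{slope},
\[
\delta:=\sum_{m\in\Z}|e(x+m\tau)|=O(e^{-R/C}).
\]

Let $M_\pm=E_\pm\Pi_\pm$. By \eqref{E}, we have $\gamma M_+(x-\tau)=T(x)M_+(x)$ and $M_-(x+\tau)=T(x)M_-(x)$. So, for $f_\pm=\varphi_\pm/M_\pm$, equation \eqref{A} reads
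\begin{align*}
f_+(x-\tau)&=f_+(x)-e(x)f_+(x+\tau),\\
f_-(x+\tau)&=f_-(x)-e(x-\tau)f_-(x-\tau).
\end{align*}
Moreover $f_\pm(x+m\tau)\to1$ as $m\to\pm\infty$. Running the recurrences from these ends, we find $|f_\pm|\le e^\delta$ on $x+\tau\Z$. Summing the differences then gives $|f_\pm-1|\le\delta e^\delta$. Finally,
\[
W/W_0=f_+(x)f_-(x+\tau)-e(x)f_+(x+\tau)f_-(x).
\]
This proves (1).

For $w=q^ju/u_k$, the difference $\log|1-w|-\log^+|w|$ is $O(\min(|w|,|w|^{-1}))$, and its sum over $j$ is bounded. Hence
\[
\log|\Pi_+|=\alpha\sum_k\sum_{j\ge1}\max(s_k-s-j,0)+O(1)=\frac\alpha2\sum_k\max(s_k-s,0)^2+O(R+|s|).
\]
The same formula holds for $\Pi_-$, with $s-s_k$ in place of $s_k-s$. Now (2) follows from (1).
\end{proof}

\subsection{Islands}
Let $P$ be either $\{a_1,\dots,a_N\}$ or $\{a_1,\dots,a_N,b_1,\dots,b_N\}$. An \textsf{island} is a connected component of the open $\eta$-neighborhood of $P+\Lambda$. We always take $\eta$ so small that $4N\eta$ is less than the length of every non-zero vector of $\Lambda$. Then an island contains at most one point of each coset, and its diameter is at most $4N\eta$. We also assume that $s$ and $y$ vary by less than $1/10$ on the closure of an island.

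For an island $U$, let $I(U)$ be the set of $k$ such that $a_k+\Lambda$ meets $U$. Similarly, let $J(U)$ be the set of $l$ such that $b_l+\Lambda$ meets $U$.

\begin{lemma}\label{zeros}
Let $R$ be sufficiently large, let $U$ be an island, and let $s$ be the $s$-coordinate of a point of $U$. Then $\ord_UW=\#I(U)$, and
\begin{align*}
\ord_UF_+(u)&=\#\{k\in I(U)\mid s_k>s+\tfrac12\},\\
\ord_UF_-(1/u)&=\#\{k\in I(U)\mid s_k<s-\tfrac12\}.
\end{align*}
\end{lemma}

\begin{proof}
Proposition \ref{approx} applies on $\partial U$. So, by Rouch\'e's theorem, we may replace the three functions by $W_0$, $\Pi_+$ and $\Pi_-$. The zeros of $\Pi_\pm$ are the points of $a_k\mp j\tau+\Z$ with $j\ge1$.
\end{proof}

\section{Comparing the roots of the two polynomials}\label{sCompare}

In this section, we prove Theorem \ref{strip}. The basic observation is that, since $\psi=C_+\Phi_++C_-\Phi_-$ is entire, neither term can dominate the other around its own poles.

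\subsection{The two polynomials diverge together}

\begin{proposition}\label{proper}
On $\Sigma$, the polynomial $t$ stays bounded if and only if $\ti t$ does.
\end{proposition}

\begin{proof}
The two implications have the same proof, with the equations exchanged. Suppose, to the contrary, that $R\to\infty$ along a sequence in $\Sigma$ on which $\ti t$ is bounded. In this proof, constants may depend on this bound. Take $P=\{a_1,\dots,a_N\}$, and order the roots so that $s_1\le\dots\le s_N$.

By Proposition \ref{split} and the periodicity in its proof,
\[
(\psi(x),\psi(x-1))=h_+(x)\,\mathbf w_+(x)+h_-(x)\,\mathbf w_-(x),
\]
where
\[
\mathbf w_\pm=\frac{(\ti\varphi_\mp(x),\ti\varphi_\mp(x-1))}{\ti E_\mp(x)},\qquad h_\pm=\frac{n_\pm\varphi_\pm\ti E_\mp}{W}.
\]
The vectors $\mathbf w_\pm$ are holomorphic in $(x,\ti t)$, have period $2\tau$ in $x$, and never vanish. So, on the strip $|y|\le2$, they are equicontinuous, bounded, and bounded away from zero. Choose $\eta$ so small that, for each island $U$ in this strip and each sign, some linear form of norm one has modulus at least $1/C$ on $\mathbf w_\pm(\overline U)$.

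Let $U$ be an island in the strip which meets $a_1+\Z$. By Lemma \ref{zeros}, $\ord_Uh_+<0$. We apply the linear form chosen for $\mathbf w_+$ to the entire function $(\psi(x),\psi(x-1))$. By Rouch\'e's theorem, $|h_+/h_-|\le C$ at some point of $\partial U$. In the same way, $|h_+/h_-|\ge1/C$ at some boundary point of an island meeting $a_N+\Z$.

We have $h_+/h_-=(C_+/C_-)\,g^{2\kappa}e^{\mu x}F_+(u)/F_-(1/u)$. So, at these two points, Proposition \ref{approx} gives
\[
\log|h_+/h_-|=\log|C_+/C_-|-\alpha G_{\bs}(s)+O(R).
\]
It follows that $G_{\bs}(s_N)-G_{\bs}(s_1)\le CR$. On the other hand $s_N-s_1\ge R-C$. By Lemma \ref{slope}, the same difference is then at least $R^2/C$ for large $R$. This is a contradiction.
\end{proof}

\subsection{Pairing the roots}
From now on in this section, islands are formed with all the points $a_k$ and $b_l$. Set $\by=(y_1,\dots,y_N)$.

\begin{proposition}\label{pairing}
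Let $(t,\ti t)\in\Sigma$ lie outside a sufficiently large compact set. Then we can renumber the roots and choose their representatives so that $a_k$ and $b_k$ lie in a common island for each $k$, and
\begin{equation}\label{realBethe}
\alpha G_{\bs}(s_k)-\beta G_{\by}(y_k)=\xi+O(R+\ti R),
\end{equation}
where $\xi\in\R$ is independent of $k$.
\end{proposition}

\begin{proof}
By Proposition \ref{proper}, both $R$ and $\ti R$ are large. So \S\ref{sApprox} applies to both equations. Let $U$ be an island. By Proposition \ref{split} and Lemma \ref{zeros}, the sets $I=I(U)$ and $J=J(U)$ have the same cardinality $d$. For a translate $U'$ of $U$ by $\Lambda$, containing a point with coordinates $(s,y)$, Lemma \ref{zeros} and its counterpart give
\begin{align*}
\ord_{U'}\Phi_+&=\#\{k\in I\mid s_k>s+\tfrac12\}+\#\{l\in J\mid y_l<y-\tfrac12\}-d,\\
\ord_{U'}\Phi_-&=\#\{k\in I\mid s_k<s-\tfrac12\}+\#\{l\in J\mid y_l>y+\tfrac12\}-d.
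\end{align*}

List the elements of $I$ and $J$ so that $s_{k_1}\le\dots\le s_{k_d}$ and $y_{l_1}\le\dots\le y_{l_d}$. We pair $k_i$ with $l_i$. There is a translate $U'$ of $U$ which meets both $a_{k_i}+\Z$ and $b_{l_i}+\tau\Z$, and we take the representatives $a_{k_i}$ and $b_{l_i}$ in it. For this translate, both orders above are at most
\[
(d-i)+(i-1)-d=-1 .
\]
Since $\psi$ is entire, Rouch\'e's theorem shows that neither of $|C_+\Phi_+|$ and $|C_-\Phi_-|$ exceeds the other on all of $\partial U'$. Thus $\log|\rho|$ takes a value at most $\log|C_-/C_+|$ and a value at least $\log|C_-/C_+|$ on $\partial U'$.

By \eqref{rho} and Proposition \ref{approx}, we have
\[
\log|\rho|=-\alpha G_{\bs}(s_{k_i})+\beta G_{\by}(y_{l_i})+O(R+\ti R)
\]
on $\partial U'$. This gives \eqref{realBethe} with $\xi=\log|C_+/C_-|$. Doing this for one island in each $\Lambda$-orbit pairs all the roots.
\end{proof}

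\subsection{Convexity}
Define a $C^2$ function on $\R^N$ by
\[
\mathcal F(\bs)=\frac16\sum_{k<l}|s_k-s_l|^3+\frac\kappa6\sum_ks_k^3,\qquad\text{so that}\qquad \partial_k\mathcal F(\bs)=G_{\bs}(s_k).
\]
This is the five-dimensional prepotential, whose convexity was studied by Intriligator, Morrison and Seiberg \cite{IMS}. We need a quantitative form of it. Let $\mathfrak a\subset\R^N$ be the hyperplane of vectors with sum zero, and let $\|\cdot\|$ be the maximum norm.

\begin{lemma}\label{convex}
For all $\bs,w\in\mathfrak a$, we have $\operatorname{Hess}_{\bs}\mathcal F(w,w)\ge\|\bs\|\,|w|^2/N$.
\end{lemma}

\begin{proof}
The Hessian is $\sum_{k<l}|s_k-s_l|(w_k-w_l)^2+\kappa\sum_ks_kw_k^2$. We may assume $s_1\le\dots\le s_N$, and on this cone the Hessian is linear in $\bs$. Write
\[
\bs=\sum_{j=1}^{N-1}(s_{j+1}-s_j)\,\mathbf e_j,
\]
where $\mathbf e_j$ has entries $-(N-j)/N$ for $k\le j$ and $j/N$ for $k>j$.

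Set $Q_-=\sum_{k\le j}w_k^2$ and $Q_+=\sum_{k>j}w_k^2$. Since $\sum w_k=0$, the Hessian at $\mathbf e_j$ equals
\[
(N-j)\Big(1-\frac\kappa N\Big)Q_-+j\Big(1+\frac\kappa N\Big)Q_++2\Big(\sum_{k\le j}w_k\Big)^2 .
\]
This is at least $|w|^2/N$, as $|\kappa|\le N-1$. Summing over $j$ and using $s_N-s_1\ge\|\bs\|$, we obtain the assertion.
\end{proof}

\begin{theorem}\label{stripbody}
In Proposition \ref{pairing}, we have $y_k=|\tau|s_k+O(1)$ for every $k$. Consequently $a_k=s_k\omega+O(1)$, and Theorem \ref{strip} holds.
\end{theorem}

\begin{proof}
Let $\bs'$ and $\by'$ be the orthogonal projections of $|\tau|\bs$ and $\by$ to $\mathfrak a$. They differ from $|\tau|\bs$ and $\by$ by vectors which depend only on the fixed data. We have $\alpha=\beta|\tau|^2$, and $\nabla\mathcal F$ is homogeneous of degree two. So \eqref{realBethe} says that
\[
\nabla\mathcal F(\bs')-\nabla\mathcal F(\by')=\frac\xi\beta\,(1,\dots,1)+O(R+\ti R).
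\]

Take the inner product with $w=\bs'-\by'\in\mathfrak a$. The right-hand side gives $O((R+\ti R)|w|)$. By Lemma \ref{convex}, the left-hand side gives at least
\[
\frac{|w|^2}{N}\int_0^1\|\by'+rw\|\,dr\ \ge\ \frac{|w|^2}{4N}\max(\|\bs'\|,\|\by'\|)\ \ge\ \frac{(R+\ti R)|w|^2}{C}.
\]
Hence $w=O(1)$.

Since $a_k$ and $b_k$ share an island, $y(a_k)=y_k+O(1)$ and $|a_k-b_k|\le4N\eta$. So $a_k=s_k\tau-y(a_k)=s_k\omega+O(1)$. To obtain Theorem \ref{strip}, take $\eta<\theta/(4N)$.
\end{proof}

\section{The discreteness}\label{sDiscrete}

In this section, we deduce Theorem \ref{main} from Theorem \ref{strip} and the maximum principle. The individual roots are not holomorphic functions on $\Sigma$ where they collide. So we work with sums of roots over clusters.

Order the roots of $t$ so that $s_1\le\dots\le s_N$. For $1\le j\le N-1$, set
\[
d_j=s_{j+1}-s_j,\qquad m_j=s_1+\dots+s_j .
\]
These are continuous functions of $t$. We call $d_j$ the $j$-th \textsf{gap}.

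\begin{lemma}\label{sigma}
There is $L_0>0$ such that, for each $j$, the open subset $\{d_j>L_0\}$ of $\Sigma$ carries a holomorphic function $\sigma_j$ with $|\sigma_j-m_j|\le L_0$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{stripbody} with $\eta$ so small that $|y(a_k)-y_k|<1/(4N)$. If $L_0$ is large, then the theorem applies wherever $d_j>L_0$, and it gives $y_k<y_l$ for $k\le j<l$. Thus $u_1,\dots,u_j$ have strictly larger moduli than the other roots of $t$, and $v_1,\dots,v_j$ have strictly larger moduli than the other roots of $\ti t$. Therefore the products $U_j=u_1\cdots u_j$ and $V_j=v_1\cdots v_j$ are locally holomorphic functions of $(t,\ti t)$.

The number $A_j=a_1+\dots+a_j$ satisfies
\[
e^{2\pi iA_j}=U_j,\qquad \big|\,y(A_j)+\beta^{-1}\log|V_j|\,\big|<\tfrac14 .
\]
The first condition determines $A_j$ up to an integer, and adding an integer changes $y(A_j)$ by an integer. So the two conditions determine $A_j$, and it locally agrees with a holomorphic branch of $(2\pi i)^{-1}\log U_j$.

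Set $\sigma_j=A_j/\omega$. Then $\sigma_j=m_j+O(1)$ by Theorem \ref{stripbody}, and we enlarge $L_0$ to absorb this constant.
\end{proof}

\begin{theorem}\label{discrete}
$\Sigma$ is a closed discrete subset of $\C^{2N-2}$.
\end{theorem}

\begin{proof}
By Proposition \ref{analytic}, it suffices to show that $\Sigma$ has no irreducible component $Z$ of positive dimension. Suppose that there is one. Then $Z$ is unbounded. By Proposition \ref{proper}, $t$ is unbounded on $Z$, and hence so is the largest gap.

We first choose a scale at which the clusters of roots are stable. Set $L_N=10NL_0$, and $L_i=(4N+6)L_{i+1}$ for $1\le i\le N-1$. Let $i$ be the largest index such that some point $P_0\in Z$ has at least $i$ gaps which are $\ge L_i$. Such an index exists, since $i=1$ qualifies. Let $J$ be a set of $i$ such gaps of $P_0$, and put $L=L_{i+1}$. By the choice of $i$, no point of $Z$ has more than $i$ gaps which are $\ge L$. Define
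\begin{align*}
\Omega&=\{P\in Z\mid d_j(P)>L\text{ for all }j\in J\},\\
K&=\{P\in\Omega\mid |m_j(P)-m_j(P_0)|\le L\text{ for all }j\in J\}.
\end{align*}

We claim that $K$ is compact. On $\Omega$, the gaps outside $J$ are less than $L$. So the gaps in $J$ cut $s_1,\dots,s_N$ into clusters of diameter at most $NL$. For $P\in K$, the sum of each cluster differs from its value at $P_0$ by at most $2L$. Hence
\[
|s_k(P)-s_k(P_0)|\le(2N+2)L\qquad\text{for all }k .
\]
It follows that $d_j(P)\ge L_i-(4N+4)L=2L$ for $j\in J$, so that $K$ is closed in $Z$. It also follows that $t$ is bounded on $K$, and so is $\ti t$ by Proposition \ref{proper}. This proves the claim.

Since $\Omega$ is open, every boundary point of $K$ in $Z$ satisfies $|m_j-m_j(P_0)|=L$ for some $j\in J$. By Lemma \ref{sigma}, the function
\[
f=\sum_{j\in J}\big(\sigma_j-\sigma_j(P_0)\big)^2
\]
is holomorphic on $\Omega$. Each $\sigma_j-\sigma_j(P_0)$ is within $2L_0$ of the real number $m_j-m_j(P_0)$. So, on the boundary of $K$,
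\[
\Re f\ge(L-2L_0)^2-4NL_0^2>0 .
\]
Thus $|e^{-f}|<1$ on the boundary of $K$, whereas $e^{-f(P_0)}=1$. This contradicts the maximum principle.
\end{proof}

\section{The infinitude}\label{sInfinite}

In this section, the fixed data are modular dual, as in \eqref{dual}. We construct points of $\Sigma$ whose roots are far apart and are not congruent modulo $\Lambda$.

\subsection{The Bethe equations}
By direct substitution, \eqref{lambda} and \eqref{mu} are solved by
\begin{align*}
\lambda_+&=z-z_0+\tfrac{\pi ip}{2}(1+\tfrac1\tau),& \lambda_-&=z_N-\tfrac{\pi ip'}{2}(1+\tfrac1\tau),\\
\ti\lambda_+&=z_0+\tfrac{\pi ip}{2}(1+\tfrac1\tau),& \ti\lambda_-&=z-z_N-\tfrac{\pi ip'}{2}(1+\tfrac1\tau),\\
\mu_+&=z_N+\tfrac{\pi ip'}{2}(1-\tfrac1\tau),& \mu_-&=z-z_0-\tfrac{\pi ip}{2}(1-\tfrac1\tau).
\end{align*}
So \eqref{Phi} defines $\Phi_\pm$ whenever $W\not\equiv0$. By \eqref{mu}, the function $\Phi_\pm/\varphi_\pm$ has period $\tau$, and $\Phi_\pm/\ti\varphi_\mp$ has period $1$. Thus $\Phi_\pm$ are common meromorphic solutions, and they lie in $L^\pm\otimes\ti L^\mp$.

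Set $A=\tau(z_0-z_N)/(2\pi i)$. Any $a,b\in\C^N$ with $\sum a_k=\sum b_k=A$ define polynomials $t,\ti t$ with the prescribed extreme coefficients.

\begin{lemma}\label{Bethe}
Suppose that $W$ and $\ti W$ have the same zeros $\delta_1,\dots,\delta_N$ modulo $\Lambda$, that these are simple, and that $\varphi_\pm,\ti\varphi_\pm$ do not vanish at the points $\delta_k$. If $\rho(\delta_1)=\dots=\rho(\delta_N)$, then $(t,\ti t)\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\psi=\Phi_+-\rho(\delta_1)\Phi_-$, and write it as in \eqref{tensor}. At $\delta_k$ we have $L^+=L^-$ and $\ti L^+=\ti L^-$. So the two tensors in the numerator are proportional. Their entries with $m=n=0$ are non-zero and cancel, and hence the numerator vanishes. Therefore $\psi$ has no pole on $\delta_k+\Lambda$, and it is entire. It is not identically zero, since $L^+\ne L^-$ for general $x$. The condition in Lemma \ref{criterion} holds for general $x$, and so for all $x$ by continuity.
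\end{proof}

Let $\mathcal F_0$ be the cubic polynomial which agrees with $\mathcal F$ on the cone $s_1\le\dots\le s_N$.

\begin{proposition}\label{chart}
Fix a small $\eta>0$ and $C_0>1$, and let $r$ be sufficiently large. Let $\delta^0\in\C^N$ have sum $A$. Suppose that $\operatorname{dist}(\delta^0_k-\delta^0_l,\Lambda)\ge10\eta$ for $k\ne l$, and that both coordinates $s,y$ of each $\delta^0_{k+1}-\delta^0_k$ lie in $[r/C_0,C_0r]$.

Then, for all $\delta\in\C^N$ with sum $A$ and $\|\delta-\delta^0\|<\eta/2$, there are $a,b=\delta+o(1)$, holomorphic in $\delta$ and with sum $A$, with the following properties. The zeros of both $W$ and $\ti W$ modulo $\Lambda$ are $\delta_1,\dots,\delta_N$, the functions $\varphi_\pm,\ti\varphi_\pm$ do not vanish at these points, and
\[
\rho(\delta_k)=\exp\Big(\frac{2\pi i}{\tau}\,\partial_k\mathcal F_0(\delta)+\mathcal A_k(\delta)\Big)(1+o(1)).
\]
Here $\mathcal A_k$ is an affine function depending only on the fixed data, and the errors tend to zero uniformly as $r\to\infty$.
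\end{proposition}

\begin{proof}
Let $a,b$ have sum $A$ and lie within $\eta$ of $\delta^0$. Then $R$ and $\ti R$ are comparable to $r$. Proposition \ref{approx} applies on the boundary of the disk $D_k$ of radius $2\eta$ about $\delta^0_k$. So $W$ has exactly one zero $\delta_k(a)$ in $D_k$, and
\[
\delta_k(a)-a_k=-\frac1{2\pi i}\oint_{\partial D_k}\log(W/W_0)\,dx=O(e^{-r/C}).
\]
The function $W_0$ satisfies \eqref{W}, so $W/W_0$ is elliptic. By Abel's theorem, $\sum\delta_k(a)-A$ lies in $\Lambda$, and being small it is zero. Hence $a\mapsto\delta(a)$ maps into the hyperplane of sum $A$ and is exponentially close to the identity. It therefore has a holomorphic inverse on $\|\delta-\delta^0\|<\eta/2$. The same holds for $b$ and $\ti W$. This defines $a$ and $b$.

The products $\Pi_\pm$ and $\ti\Pi_\pm$ have no zeros in $D_k$. So the estimates for $F_\pm$ and $\ti F_\pm$ in Proposition \ref{approx}(1) extend from $\partial D_k$ to $D_k$. In particular, $\varphi_\pm$ and $\ti\varphi_\pm$ do not vanish there. The logarithmic derivatives of these products with respect to $a_l,b_l$ are $O(r)$, so we may replace $a$ and $b$ by $\delta$ in them. Then \eqref{rho} gives
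\[
\rho(\delta_k)=g(\delta_k)^{2\kappa}e^{\mu\delta_k}\prod_{l\ne k}Y(\delta_k-\delta_l)\,(1+o(1)),
\]
where
\[
Y(x)=\prod_{j\ge1}\frac{(1-q^ju)(1-\ti q^j/v)}{(1-q^j/u)(1-\ti q^jv)},\qquad Y(-x)=Y(x)^{-1}.
\]

Let $\vartheta(x)=(1-u)\prod_{j\ge1}(1-q^ju)(1-q^j/u)$, and define $\ti\vartheta$ in the same way with $v$ and $\ti q$. As $s,y\to+\infty$, we have $Y=(\ti\vartheta/\vartheta)(1+o(1))$. Both $\vartheta$ and $\ti\vartheta$ vanish exactly on $\Lambda$, to first order, and $\ti\vartheta/(\vartheta g^2)$ has constant multipliers. So $\ti\vartheta/\vartheta=\exp(\pi ix^2/\tau+\text{an affine function})$. The assertion follows, since
\[
2\,\partial_k\mathcal F_0(\delta)=\kappa\delta_k^2+\sum_{l<k}(\delta_k-\delta_l)^2-\sum_{l>k}(\delta_k-\delta_l)^2.\qedhere
\]
\end{proof}

\subsection{Counting solutions}

\begin{theorem}\label{count}
There is $c>0$ such that, for all large $r$, at least $cr^{2N-2}$ points of $\Sigma$ satisfy $\max_j\log|t_j|\le r$.
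\end{theorem}

\begin{proof}
Write $\delta=\omega\zeta+(A/N)(1,\dots,1)$ with $\zeta\in\mathfrak a\otimes\C$. The number $\nu=2\pi\omega^2/\tau=4\pi(\Re\tau-|\tau|)$ is real and non-zero. Let $B(\zeta)\in\C^{N-1}$ be the vector whose $k$-th entry is the $k$-th exponent in Proposition \ref{chart} minus the $N$-th. Then
\[
B(\zeta)=i\nu\,\big(\partial_k\mathcal F_0(\zeta)-\partial_N\mathcal F_0(\zeta)\big)_{k<N}+\text{an affine function of }\zeta .
\]

Take a real point $\zeta^0\in\mathfrak a$ with $\|\zeta^0\|\le r$ and $\zeta^0_{k+1}-\zeta^0_k\ge r/N^2$ for all $k$. For bounded $w\in\mathfrak a\otimes\C$,
\[
B(\zeta^0+w)=B(\zeta^0)+i\nu Hw+O(1),
\]
where $H\colon\mathfrak a\to\R^{N-1}$ is a real linear map. By Lemma \ref{convex}, $\|H^{-1}\|=O(1/r)$. Moreover $\Re B(\zeta^0)=O(r)$. Hence there is a bounded $w''\in\mathfrak a$ such that
\[
\Re B(\zeta^0+w'+iw'')=O(1)\qquad\text{for all }w'\in\mathfrak a\text{ with }|w'|\le1 .
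\]
The set of such $w'$ for which some $\delta_k-\delta_l$, $k\ne l$, is within $10\eta$ of $\Lambda$ has measure $O(\eta)$, with a constant depending only on the fixed data. So, for a small $\eta$ independent of $r$ and $\zeta^0$, we can choose $w'$ so that the point $\delta^0$ corresponding to $\zeta^1=\zeta^0+w'+iw''$ satisfies the hypotheses of Proposition \ref{chart}.

On a ball of fixed radius about $\zeta^1$, the vector $\big(\log(\rho(\delta_k)/\rho(\delta_N))\big)_{k<N}$ then has a holomorphic branch
\[
\Xi(\zeta)=B(\zeta^1)+i\nu H(\zeta-\zeta^1)+O(1).
\]
By Rouch\'e's theorem in several variables, the image of $\Xi$ contains the ball of radius $r/C$ about $B(\zeta^1)$. Since $\Re B(\zeta^1)=O(1)$, this ball contains at least $r^{N-1}/C$ points of $(2\pi i\Z)^{N-1}$. By Lemma \ref{Bethe}, each of them gives a point of $\Sigma$. These points are distinct, because $t$ determines the zero $\delta_k$ of $W$ near $\delta^0_k$.

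The points just constructed satisfy $s_k=\zeta^0_k+O(1)$. There are at least $r^{N-1}/C$ choices of $\zeta^0$ whose mutual distances exceed a large constant, and they give disjoint sets of points. In total, we obtain at least $r^{2N-2}/C$ points of $\Sigma$ with $\max_j\log|t_j|\le Cr$. Rescaling $r$ completes the proof.
\end{proof}

\end{document}
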